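\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Avoiding a pattern in ordered matchings]{Avoiding a pattern in ordered uniform matchings: the Erd\H os-Szekeres problem of Szab\'o and Tardos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two edges of an ordered $r$-partite $r$-uniform matching can be interlaced in $2^{r-1}$ ways, called patterns. The usual Erd\H os-Szekeres type theorems provide a large sub-matching in which only one pattern occurs. In 2001, in the language of point sets, Szab\'o and Tardos asked for a large sub-matching from which one pattern is \emph{missing}. Dilworth's theorem yields $\sqrt n$ edges out of $n$, and to our knowledge no better exponent was known for any $r$.

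We prove that one can always keep $n^{1-1/\sqrt r}$ edges, and also $n^{1-O((\log r)^7/r)}$ edges. The latter exponent is best possible apart from the power of $\log r$. A bound of the same form holds for almost all patterns, and in every ordered $r$-uniform matching, $r$-partite or not.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ordered matchings, patterns, and points}

By an \emph{$r$-matching} of \emph{size} $n$ we mean a family of $n$ disjoint $r$-element subsets, called edges, of a linearly ordered set. We take this set to be $[rn]=\{1,\dots,rn\}$. Reading the vertices of two edges from left to right, we obtain a word in two letters, $\sA$ and $\sB$. This word, up to exchanging the letters, is the \emph{pattern} formed by the two edges. A matching is a \emph{$P$-clique} if all pairs of its edges form $P$, and it is \emph{$P$-free} if none does.

Dudek, Grytczuk, and Ruci\'nski \cite{DGR} showed that arbitrarily large $P$-cliques exist exactly when $P$ is a concatenation of blocks of the form $\sA^t\sB^t$ or $\sB^t\sA^t$. There are $3^{r-1}$ such patterns, called \emph{collectable}. Those with $r$ blocks, each equal to $\sA\sB$ or $\sB\sA$, are \emph{$r$-partite}. We denote the set of the $2^{r-1}$ $r$-partite patterns by $\mathcal R_r$. A matching is $r$-partite if $[rn]$ splits into $r$ intervals each of which meets every edge once. All patterns in such a matching belong to $\mathcal R_r$.

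These notions have a geometric meaning. Call a finite set $V\subset\R^r$ \emph{generic} if no two of its points agree in any coordinate. For $\tau\in\{-1,1\}^r$ define a partial order on $\R^r$ by
\[
x\le_\tau y\quad\Longleftrightarrow\quad \tau_ix_i\le\tau_iy_i\ \text{ for all } i\in[r].
\]
Listing the vertices of each edge in increasing order turns an $r$-matching into a generic set. Let $P_\tau=P_{-\tau}\in\mathcal R_r$ be the pattern whose $i$-th block is $\sA\sB$ if $\tau_i=1$ and $\sB\sA$ otherwise. Two edges forming $P_\tau$ are comparable in $\le_\tau$, and in an $r$-partite matching the converse holds as well. Up to the order of the coordinate values, every generic set comes from an $r$-partite matching.

\subsection{Two Erd\H os-Szekeres type problems}

For bipartite $2$-matchings there are two patterns, so a sub-matching uses only one of them precisely when it misses the other. The theorem of Erd\H os and Szekeres \cite{ES} provides such a sub-matching with $\sqrt n$ edges. For larger $r$ the two requirements lead to different problems.

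The first problem, that of finding a large clique, is by now well understood. It was proved in \cite{DGR} that every $r$-matching contains a clique of size $\Omega_r(n^{3^{1-r}})$, whereas in a random $r$-matching the largest $P$-clique has size $\Theta_r(n^{1/r})$ for each collectable $P$. After an improvement by Anastos, Jin, Kwan, and Sudakov \cite{AJKS}, the worst-case order of magnitude was shown by Sauermann and Zakharov \cite{SZ} to be $n^{1/(2^r-1)}$. Sub-matchings of a random matching with a prescribed set of allowed patterns were studied in \cite{DGPR}.

The second problem is due to Szab\'o and Tardos \cite{ST}. Let $\alpha_P(M)$ be the size of a largest $P$-free sub-matching of $M$, and put
\[
\varphi_r(n)=\min_M\ \max_{P\in\mathcal R_r}\alpha_P(M),
\]
where $M$ runs over all $r$-matchings of size $n$. By the above correspondence, $\varphi_r(n)$ is the largest $k$ such that every generic $n$-point set in $\R^r$ contains a $k$-element antichain in one of the orders $\le_\tau$. (In \cite{ST} the points are viewed as a sequence of vectors in $\R^{r-1}$.)

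A chain in $\le_\tau$ is an antichain in every order other than $\le_{\pm\tau}$, so Dilworth's theorem \cite{Dil} gives $\varphi_r(n)\ge\sqrt n$. A grid shows that
\begin{equation}\label{upper}
\varphi_r(n)=O_r\big(n^{1-1/r}\big)
\end{equation}
(see Subsection \ref{opt}). Szab\'o and Tardos found better constructions, with exponent $5/8$ for $r=3$ and $1-(2+o(1))/r$ for large $r$. As far as we know, the exponent $1/2$ in the lower bound has not been improved for any $r$. In particular, it was not known whether the true exponent tends to $1$. For colour-avoiding \emph{paths} in edge-coloured tournaments, analogous questions were studied by Gowers and Long \cite{GL} and by Fox, Sudakov, and Wigderson \cite{FSW}. There only consecutive pairs of vertices are constrained.

\subsection{The main results}

We determine the distance of the exponent from $1$ up to a polylogarithmic factor. Our bounds apply not just to the best pattern, but to the geometric mean
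\[
\bar\alpha(M)=\Big(\prod_{P\in\mathcal R_r}\alpha_P(M)\Big)^{1/2^{r-1}}.
\]
The first of them is explicit, has a short proof, and beats $\sqrt n$ for all $r\ge5$.

\begin{thm}\label{thm:sqrt}
For all $r\ge2$, every $r$-matching $M$ of size $n$ satisfies
\[
\bar\alpha(M)\ge n^{1-1/\sqrt r}.
\]
\end{thm}

The second is our main result. All logarithms are to base $2$.

\begin{thm}\label{thm:main}
There is an absolute constant $K$ such that, for all $r\ge2$, every $r$-matching $M$ of size $n$ satisfies
\[
\bar\alpha(M)\ge n^{1-\kappa_r},\qquad\text{where}\quad \kappa_r=\frac{K(\log r)^7}{r}.
\]
Consequently, $n^{1-\kappa_r}\le\varphi_r(n)=O_r(n^{1-1/r})$.
\end{thm}

The bound \eqref{upper} is also met by a random matching. Thus the two problems behave very differently. For cliques, the worst-case exponent is exponentially smaller than the typical one. For pattern-free sub-matchings, the loss in the exponent is $r^{-1+o(1)}$ both typically and in the worst case.

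\subsection{Corollaries}

Since Theorem \ref{thm:main} controls an average, it says something about nearly all patterns, including those which are not $r$-partite.

\begin{cor}\label{cor:most}
There is an absolute constant $K'$ with the following property. Let $M$ be an $r$-matching of size $n\ge2$ and let $0<\rho<1$.
\begin{itemize}
\item[(a)] All but at most $\rho2^{r-1}$ patterns $P\in\mathcal R_r$ satisfy $\alpha_P(M)\ge n^{1-\kappa_r/\rho}$.
\item[(b)] All but at most $\rho3^{r-1}$ collectable patterns $P$ satisfy $\alpha_P(M)\ge n^{1-K'\kappa_r/\rho}$.
\end{itemize}
\end{cor}

\begin{proof}
Write $\alpha_P(M)=n^{1-\xi_P}$, so that $0\le\xi_P\le1$. The mean of $\xi_P$ over $\mathcal R_r$ is at most $\kappa_r$, and (a) follows from Markov's inequality.

For (b), choose a collectable pattern $P$ uniformly at random and condition on the lengths of its blocks. Suppose there are $s\ge2$ blocks. Map each edge to the point of $\R^s$ consisting of its first vertices in the $s$ blocks. Edges forming $P$ are mapped to points comparable in $\le_\tau$, where $\pm\tau$ records the orientations of the blocks and is uniformly distributed. By Theorem \ref{thm:main}, applied to the corresponding $s$-partite matching, the conditional mean of $\xi_P$ is at most $\kappa_s$. There are $\binom{r-1}{s-1}2^{s-1}$ collectable patterns with $s$ blocks, so $s-1$ is binomial with parameters $r-1$ and $2/3$. Hence $s\ge\max\{2,r/2\}$ with probability $1-O(1/r)$. It follows that $\E\xi_P=O(\kappa_r)$, and we use Markov's inequality again.
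\end{proof}

The next statement says that a matching which decomposes into large cliques in many different ways has to be huge.

\begin{cor}
Suppose that, for at least half of the patterns $P\in\mathcal R_r$, the edges of an $r$-matching $M$ can be partitioned into $P$-cliques of size at least $k$. Then $M$ has at least $k^{r/(2K(\log r)^7)}$ edges.
\end{cor}

\begin{proof}
For each such $P$ we have $\alpha_P(M)\le n/k$. Thus $n^{1-\kappa_r}\le\bar\alpha(M)\le n/\sqrt k$.
\end{proof}

\section{Proof of Theorem \ref{thm:sqrt}}

\subsection{Chain systems}

Both theorems will follow from entropy inequalities. The use of entropy to relate chains and antichains is familiar from the theory of graph entropy; see \cite{CKLMS,KK}. We write $H$ for Shannon entropy in bits, and apply it only to random variables with finite range. Besides the chain rule and subadditivity we need Gibbs' inequality: $H(X\mid Y)\le\E[-\log q(X\mid Y)]$ for any family of probability distributions $q(\,\cdot\mid y)$.

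A \emph{chain system} in $\R^d$ is a pair $(X,C)$ of random variables with finite ranges such that $X\in\R^d$ and
\begin{itemize}
\item[(C1)] $C$ determines a vector $\tau\in\{-1,1\}^d$, which is uniformly distributed and independent of $X$;
\item[(C2)] for every value of $C$, the possible values of $X$ form a chain in $\le_\tau$.
\end{itemize}
The range of $X$ need not be generic. We again get a chain system if we condition on an event determined by $X$, apply a non-decreasing function to each coordinate of $X$, or delete some coordinates of $X$ and $\tau$.

\begin{lemma}\label{lem:reduce}
Let $\eps,b\ge0$. Suppose that
\begin{equation}\label{goal}
H(X\mid C)\le\eps H(X)+b
\end{equation}
for every chain system in $\R^r$ in which $X$ is uniform on a generic set. Then $\bar\alpha(M)\ge n^{1-\eps}$ for every $r$-matching $M$ of size $n$.
\end{lemma}

\begin{proof}
Let $V$ be a generic set of $n$ points and let $w_\tau(V)$ be the size of its largest antichain in $\le_\tau$. By Dilworth's theorem, for each $\tau$ we may fix a partition of $V$ into $w_\tau(V)$ chains. Choose $X\in V$ and $\tau$ uniformly and independently, and let $C$ consist of $\tau$ and the chain of the corresponding partition which contains $X$. Then $H(X\mid C)\ge\log n-\E\log w_\tau(V)$, so
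\begin{equation}\label{width}
\E\log w_\tau(V)\ge(1-\eps)\log n-b.
\end{equation}

To remove $b$, let $V[V']=\{x+\xi y:x\in V,\ y\in V'\}$, where $V,V'$ are generic and $\xi>0$ is sufficiently small. This set is generic. An antichain in it involves at most $w_\tau(V)$ points $x$, each with at most $w_\tau(V')$ points $y$. Hence
\begin{equation}\label{product}
w_\tau(V[V'])\le w_\tau(V)\,w_\tau(V').
\end{equation}
Applying \eqref{width} to the $k$-fold product of $V$ with itself, we may replace $b$ by $b/k$, and therefore by $0$. Finally, if $V$ is the point set of $M$, then $\alpha_{P_\tau}(M)\ge w_\tau(V)$.
\end{proof}

\subsection{The variational argument}

Let $T$ be a random element of a finite linearly ordered set, with atoms of masses $p_1,p_2,\dots$. Its \emph{centred rank function} is $f(t)=\Pr(T<t)-\Pr(T>t)$. If we cut $[-1,1]$ into consecutive intervals of lengths $2p_j$, then the values of $f$ at the atoms are the midpoints of these intervals. Comparing with a uniform point of $[-1,1]$, we get
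\begin{equation}\label{rank1}
\E f(T)^2=\frac13\Big(1-\sum_jp_j^3\Big).
\end{equation}
Moreover, if $T'$ is an independent copy of $T$ and $g$ is non-decreasing, then
\begin{equation}\label{rank2}
\E|g(T)-g(T')|=\E\big[(g(T)-g(T'))\sgn(T-T')\big]=2\E[g(T)f(T)].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
By Lemma \ref{lem:reduce}, it is enough to prove \eqref{goal} with $b=0$ for each $\eps>1/\sqrt r$. Take a chain system in which $X$ has a generic range $V$. Keep the conditional law of $C$ given $X$ fixed, and let the law $\nu$ of $X$ vary over all distributions on $V$. Conditions (C1) and (C2) remain valid. Choose $\nu$ to maximize
\[
F(\nu)=H(X\mid C)-\eps H(X)=(1-\eps)H(X)+H(C\mid X)-H(C).
\]
If $\nu$ is a point mass, then the maximum is $0$ and we are done. Suppose it is not.

We pass from entropy to variance by a standard perturbation (cf.\ \cite{AG}). Let $\E\psi(X)=0$ and replace $\nu$ by $(1+s\psi)\nu$, with $|s|$ small. The law of $C$ is then multiplied by $1+s\E[\psi(X)\mid C]$, and $H(C\mid X)$ is linear in $s$. So, up to a positive factor, the second derivative of $F$ at $s=0$ equals
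\[
-(1-\eps)\E\psi(X)^2+\E\big(\E[\psi(X)\mid C]\big)^2=\eps\Var\psi(X)-\E\Var(\psi(X)\mid C).
\]
By maximality this is at most $0$. Let $X'$ be a conditionally independent copy of $X$ given $C$, and let $X''$ be an independent copy of $X$. We have shown that
\[
\E(\psi(X)-\psi(X'))^2\ge\eps\,\E(\psi(X)-\psi(X''))^2
\]
for every $\psi$. Given $f\colon V\to\R$, apply this to the indicator of $\{f>t\}$ and integrate over $t$ to obtain
\begin{equation}\label{L1}
\E|f(X)-f(X')|\ge\eps\,\E|f(X)-f(X'')|.
\end{equation}

Let $f_i$ be the centred rank function of $X_i$. As $V$ is generic, \eqref{rank1} and \eqref{rank2} give
\[
\E f_i(X_i)^2=v\quad\text{and}\quad \E|f_i(X_i)-f_i(X_i'')|=2v,\quad\text{where}\quad v=\frac13\Big(1-\sum_x\nu(x)^3\Big)>0.
\]
Put $g_\tau(x)=\sum_i\tau_if_i(x_i)$. By (C1), $\E g_\tau(X)^2=rv$. By (C2), the points $X$ and $X'$ are comparable in $\le_\tau$, so
\[
\sum_i|f_i(X_i)-f_i(X_i')|=|g_\tau(X)-g_\tau(X')|.
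\]
Let $f_C$ be the centred rank function of $X$ on its chain, with respect to the conditional law given $C$. By \eqref{rank1} and Jensen's inequality,
\[
\E f_C(X)^2=\frac13\Big(1-\sum_x\E\Pr(X=x\mid C)^3\Big)\le v.
\]
Now sum \eqref{L1} over the $r$ functions $f_i(x_i)$, apply \eqref{rank2} conditionally on $C$, and use the Cauchy-Schwarz inequality:
\[
2\eps rv\le\E|g_\tau(X)-g_\tau(X')|=2\E[g_\tau(X)f_C(X)]\le2v\sqrt r.
\]
This contradicts $\eps>1/\sqrt r$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By enlarging $K$ we may assume that $r$ exceeds any given absolute constant. Throughout this section
\[
L=\lceil\log r\rceil,\qquad \Delta=r^3,\qquad \Omega=\{0,1,\dots,2^\Delta-1\}.
\]
For a vector $x$ and a set of indices $A$, we write $x_A=(x_i)_{i\in A}$.

\subsection{Redundant vectors and the inductive proof}

A random vector $X\in\Omega^d$ is \emph{$\lambda$-redundant} if
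\begin{equation}\label{red}
H\big(X\mid A,X_{[d]\setminus A}\big)\le\lambda\,\E|A|
\end{equation}
for every random set $A\subseteq[d]$, however it depends on $X$. In words, erased coordinates can be restored at a price of $\lambda$ bits each. The heart of the proof is the fact that redundant vectors admit only short chains.

\begin{prop}\label{prop:red}
There is an absolute constant $K_0$ such that the following holds. Let $d\le r$ and $\lambda\ge1$, and let $(X,C)$ be a chain system in which $X\in\Omega^d$ is $\lambda$-redundant. Then $H(X\mid C)\le K_0\lambda L^6$.
\end{prop}

We first deduce the theorem. We round all coordinates to $\Delta$ bits, select a set of coordinates on which the rounded vector is redundant, and use it to split the point set.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eps=(8K_0L^7+1)/r$. We prove \eqref{goal} with $b=\Delta$ by induction on the size $n$ of the generic set $V$ on which $X$ is uniform. By Lemma \ref{lem:reduce} this suffices. For $n\le2^\Delta$ there is nothing to prove, so let $n>2^\Delta$.

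For each $i$, sort $V$ by the $i$-th coordinate and cut it into $2^\Delta$ consecutive groups of size at most $\lceil n2^{-\Delta}\rceil\le2^{1-\Delta}n$. Let $\bar x_i\in\Omega$ be the number of the group containing $x$. For $R\subseteq[r]$ define
\[
h_R(x)=-\log\Pr(\bar X_R=\bar x_R).
\]
Then $h_\emptyset(x)=0$, and $\Delta-1\le h_R(x)\le h_{[r]}(x)$ for nonempty $R$.

Call $x$ \emph{exceptional} if $h_{[r]}(x)>2r\Delta$, and in this case put $R(x)=[r]$. Since $\bar X$ has at most $2^{r\Delta}$ values, $X$ is exceptional with probability at most $2^{-r\Delta}$. For any other $x$, let $R=R(x)$ be a nonempty set minimizing $h_R(x)\,r^{-4|R|/r}$. We have $|R|\ge r/2$, since otherwise the minimum would be at least $(\Delta-1)r^{-2}$, while the value at $[r]$ is at most $2\Delta r^{-3}$. We claim that
\begin{equation}\label{core}
h_R(x)-h_{R\setminus A}(x)\le\frac{4L|A|}{r}\,h_R(x)\qquad\text{for all }A\subseteq R.
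\end{equation}
For $A\ne R$ this follows from minimality and the inequality $r^{-4|A|/r}\ge1-4L|A|/r$. For $A=R$ it holds because $4L|R|/r\ge1$.

The \emph{type} of a non-exceptional point $x$ is the pair $(R,k)$, where $R=R(x)$ and $k=\lceil h_R(x)\rceil$. All exceptional points receive one additional type. There are at most $2^r\cdot2r^4+1\le4^r$ types. Let $Y$ consist of the type of $X$ and the vector $\bar X_{R(X)}$. The event that $Y$ takes the same value as at $x$ is contained in $\{\bar X_{R(x)}=\bar x_{R(x)}\}$. Therefore each value of $Y$ is taken at fewer than $n$ points, and
\begin{equation}\label{HY}
H(Y)\ge\E h_{R(X)}(X)\ge\Delta-1.
\end{equation}

Condition on a type $(R,k)$. Then $(\bar X_R,C)$ is a chain system. Moreover, $\bar X_R$ is $\lambda$-redundant with $\lambda=4Lk/r\ge1$. To see this, apply Gibbs' inequality, taking for $q$ the original conditional law of $\bar X_R$ given $\bar X_{R\setminus A}$. Its negative logarithm is the left-hand side of \eqref{core}, which is at most $\lambda|A|$.

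We apply Proposition \ref{prop:red} to each such type and average. The type itself has entropy at most $2r$, and the exceptional type contributes at most $r\Delta2^{-r\Delta}\le1$. Using \eqref{HY}, we get
\[
H(Y\mid C)\le2r+1+\frac{4K_0L^7}{r}\,\E\big\lceil h_{R(X)}(X)\big\rceil\le\eps H(Y).
\]
Given $Y$, the point $X$ is uniform on a proper subset of $V$. So the induction hypothesis yields $H(X\mid C,Y)\le\eps H(X\mid Y)+\Delta$. Since $Y$ is a function of $X$, the sum of the last two inequalities is \eqref{goal}.
\end{proof}

\subsection{Segments and boxes}

In the rest of this section we prove Proposition \ref{prop:red}. We may assume that $\lambda\le r^4$, because $H(X)\le r\Delta=r^4$.

The idea is to compress $\tau$. Two points of a chain which differ in $m$ coordinates disclose $m$ entries of $\tau$. If the chain is long, we shall convey these entries to someone who knows $X$ using far fewer than $m$ bits, contrary to (C1).

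It is convenient to parametrize the chains. By (C2), for each value $c$ of $C$ there is a step function $\gamma_c\colon[0,1)\to\Omega^d$, non-decreasing in $\le_\tau$, which maps Lebesgue measure to the law of $X$ given $C=c$. So we may assume that $X=\gamma_C(U)$, where $U$ is uniform on $[0,1)$ and independent of $C$. For an integer $\ell\ge0$ let
\[
C_\ell=\big(C,\lfloor2^\ell U\rfloor\big).
\]
The values of $U$ compatible with $C_\ell$ form an interval of length $2^{-\ell}$, which we call the \emph{segment} at level $\ell$. Given $C_\ell$, the segment at level $\ell+g$ is a uniformly chosen one of its $2^g$ sub-segments.

A \emph{dyadic interval} of \emph{height} $j$ is a set of the form $\{a2^j,\dots,(a+1)2^j-1\}\subseteq\Omega$. Two dyadic intervals are either disjoint or nested, and a dyadic interval is determined by its height and any one of its elements. A \emph{box} is a product $Q=Q_1\times\dots\times Q_d$ of dyadic intervals, its \emph{sides}. Let $B(\ell)$ be the smallest box containing the image under $\gamma_C$ of the segment at level $\ell$. It is a function of $C_\ell$, and
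\[
B(0)\supseteq B(1)\supseteq\dots\ni X.
\]
Let $m(\ell)$ be the expected number of sides of $B(\ell)$ of positive height. This is a non-increasing function of $\ell$.

\begin{lemma}\label{lem:halve}
There is an integer $W=O(\lambda L^5)$ such that $m(\ell_0+W)\le m(\ell_0)/2$ whenever $m(\ell_0)\ge1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Since $m(0)\le r$, Lemma \ref{lem:halve} gives some $\ell\le(L+1)W$ with $m(\ell)<1$. Let $A$ be the set of coordinates in which $B(\ell)$ has positive height. The variable $C_\ell$ determines both $A$ and $X_{[d]\setminus A}$, so by \eqref{red},
\[
H(X\mid C)\le\ell+H(X\mid C_\ell)\le(L+1)W+\lambda=O(\lambda L^6).\qedhere
\]
\end{proof}

To prove Lemma \ref{lem:halve}, fix $\ell_0$ with $m:=m(\ell_0)\ge1$, and set
\[
\delta=\frac1{1000L^2},\qquad\beta=\delta Lm=\frac{m}{1000L}.
\]
Information will be counted in units of $\beta$. Note that $\beta\ge r^{-1}$.

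We shall repeatedly use the following estimate. If a random vector $N$ has at most $r$ entries, each in $\{0,1,\dots,\Delta+1\}$, and the expected number of its nonzero entries is $s$, then
\begin{equation}\label{sparse}
H(N)\le10Ls+r^{-5}.
\end{equation}
Indeed, apply Gibbs' inequality to each entry, giving weight $r^{-10}$ to every nonzero value and the remaining weight, at least $1-2r^{-7}$, to zero.

\subsection{Locating a segment}

The box $B(\ell)$ may carry a lot of information about $\tau$, even when $X$ is known. The next lemma provides a substitute for it which is cheap to describe. Its proof starts by conditioning on a random set of coordinates, a device known as pinning or correlation rounding \cite{Mon,RT}. The use of a small sample to determine an approximation is in the spirit of the Kleitman-Winston method \cite{KW}.

\begin{lemma}\label{lem:locate}
Let $\ell\ge\ell_0$ and $g\ge20L$ be integers. Let $Z$ be a function of $C_\ell$, let $F$ be a random box with $X\in F\subseteq B(\ell+g)$, and put $h=H(F\mid Z)$. Then there is a function $Z'$ of $C_{\ell+g}$ which determines $Z$ and a box $Q\supseteq B(\ell+g)$ such that
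\begin{itemize}
\item[(i)] $H(Z'\mid Z,X)\le34\beta$ and $H(Z'\mid Z,F)\le34\beta$;
\item[(ii)] $\displaystyle\E\,|\{i:Q_i\not\subseteq B_i(\ell)\}|\le\frac{6(h+11\beta)}{\delta g}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $B=B(\ell)$. For a fixed set $S\subseteq[d]$, let $N_S$ be the vector of heights of the sides $B_i$, $i\in S$. Then $B_S$ is determined by $N_S$ together with either $X$ or $F$. In particular, $H(B_S\mid Z)\le h+H(N_S)$.

Now choose $S$ by including each index independently with probability $\delta$. By \eqref{sparse} and $m(\ell)\le m$,
\[
\E_SH(N_S)\le10L\delta m+r^{-5}\le11\beta.
\]
By the chain rule, and since the event $i\in S$ is independent of $S\cap[i-1]$,
\[
\E_SH(B_S\mid Z)=\delta\sum_i\E_SH(B_i\mid B_{S\cap[i-1]},Z)\ge\delta\,\E_S\sum_iH(B_i\mid B_S,Z).
\]
By Markov's inequality we can therefore fix a set $S$ for which $T=(Z,B_S)$ satisfies
\begin{equation}\label{S}
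H(N_S)\le33\beta\qquad\text{and}\qquad\sum_iH(B_i\mid T)\le\frac{3(h+11\beta)}{\delta}.
\end{equation}

Given $T$, call a dyadic interval $I$ \emph{$i$-popular} if $\Pr(B_i=I\mid T)\ge2^{-g/2}$ or $I=\Omega$. Let $Q_i$ be the smallest $i$-popular interval containing $B_i(\ell+g)$, and let $Z'=(T,Q)$. This is a function of $C_{\ell+g}$.

If $B_i$ is $i$-popular, then $Q_i\subseteq B_i$. Markov's inequality, applied to the negative logarithm of the conditional probability of $B_i$, shows that $B_i$ fails to be $i$-popular with probability at most $2H(B_i\mid T)/g$. Together with \eqref{S}, this proves (ii).

For (i), condition on $C_\ell$, which fixes $T$ and hence the popular intervals. Call a sub-segment at level $\ell+g$ \emph{bad} if, for some $i$ and some $i$-popular interval $I$, the $i$-th coordinate of $\gamma_C$ takes on this sub-segment values both inside and outside $I$. As this coordinate is monotone, each pair $(i,I)$ makes at most two sub-segments bad. There are at most $r2^{g/2}$ such pairs with $I\ne\Omega$. So $U$ lies in a bad sub-segment with probability at most $2r2^{-g/2}\le2r^{-9}$.

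If the sub-segment of $U$ is not bad, then every $i$-popular interval containing $X_i$ contains $B_i(\ell+g)$. In this case $Q_i$ is the smallest $i$-popular interval containing $X_i$, and also the smallest one containing $F_i$. Let $N'$ be the zero vector in this case, and otherwise let $N_i'$ be one plus the height of $Q_i$. By \eqref{sparse}, $H(N')\le20Lr^{-8}+r^{-5}\le\beta$. The variable $Z'$ is determined by $Z$, $N_S$, $N'$, and either $X$ or $F$. Thus (i) follows from \eqref{S}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:halve}}

Let $t$ be the least integer with $2^t\ge5000\lambda L$. As $\lambda\le r^4$, we have $t\le5L$. Define the integers
\[
g_0=\lceil12\lambda/\delta\rceil,\qquad G=3000L/\delta,\qquad w_j=(j+1)2^jG,\qquad W=Lg_0+w_t.
\]
Then $W=O(\lambda L^5)$ and
\begin{equation}\label{w}
w_j=2w_{j-1}+2^jG\qquad\text{for }j\ge1.
\end{equation}
The proof has three steps. All random variables constructed in the first two are functions of $(C,U)$.

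\medskip
\noindent\textbf{Step 1: discarding the constant coordinates.} We construct a function $Z$ of $C_{\ell_0+Lg_0}$ such that
\begin{equation}\label{step1}
H(Z\mid X)\le34L\beta\qquad\text{and}\qquad H(X\mid Z)\le5\lambda m.
\end{equation}
The procedure is modelled on Karger's way of counting small cuts by random contractions \cite{Kar}.

Let $Z_0$ be constant and $Q^0=\Omega^d$. For $j=0,\dots,L-1$, apply Lemma \ref{lem:locate} to $Z_j$ with $\ell=\ell_0+jg_0$, $g=g_0$, and $F=\{X\}$. Call the resulting variable $Z_{j+1}$ and the resulting box $Q^{j+1}$. Let $a_j$ be the expected number of sides of $Q^j$ of positive height. Since $Z_j$ determines $Q^j$ and $X\in Q^j$, condition \eqref{red} gives $H(X\mid Z_j)\le\lambda a_j$.

If $Q_i^{j+1}$ has positive height, then either $B_i(\ell)$ has positive height or $Q_i^{j+1}\not\subseteq B_i(\ell)$. By Lemma \ref{lem:locate}(ii),
\[
a_{j+1}\le m+\frac{\lambda a_j+11\beta}{2\lambda}\le2m+\frac{a_j}2.
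\]
Hence $a_L\le4m+r2^{-L}\le5m$. By Lemma \ref{lem:locate}(i) and the chain rule, $H(Z_L\mid X)\le34L\beta$. So $Z=Z_L$ satisfies \eqref{step1}.

\medskip
\noindent\textbf{Step 2: bisecting the range of levels.} For $0\le j\le t$, a \emph{$j$-window} is a triple $(\ell,Z,F)$ in which $\ell_0\le\ell\le\ell_0+W-w_j$, the variable $Z$ is a function of $C_\ell$, and $F$ is a random box, such that
\[
X\in F\subseteq B(\ell+w_j),\qquad H(F\mid Z)\le(2^j+36)\beta,\qquad H(Z\mid X)\le\big(34L+36(t-j)\big)\beta.
\]
Since $2^t\beta\ge5\lambda m$, Step 1 provides a $t$-window with $\ell=\ell_0+Lg_0$ and $F=\{X\}$. We show that a $j$-window $(\ell,Z,F)$ with $j\ge1$ gives rise to a $(j-1)$-window.

Put $\ell^*=\ell+w_{j-1}$ and $g=2^jG$. By \eqref{w}, $\ell^*+g+w_{j-1}=\ell+w_j$, so $F\subseteq B(\ell^*+g)$. Apply Lemma \ref{lem:locate} to $Z$ and $F$ at level $\ell^*$, obtaining $Z'$ and $Q$. Define
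\[
Q^*=Q\cap B(\ell^*)\qquad\text{and}\qquad Z^*=(Z',Q^*).
\]
Then $Z^*$ is a function of $C_{\ell^*+g}$, and $Q^*$ is a box with $F\subseteq Q^*\subseteq B(\ell^*)$. Let $N_i=0$ if $Q_i^*=Q_i$, and otherwise let $N_i$ be one plus the height of $Q_i^*$. By Lemma \ref{lem:locate}(ii), the expected number of nonzero entries of $N$ is at most
\[
\frac{6(2^j+47)\beta}{3000L\,2^j}\le\frac{\beta}{10L}.
\]
So $H(N)\le2\beta$ by \eqref{sparse}. The box $Q^*$ is determined by $Q$, $N$, and either $X$ or $F$. With Lemma \ref{lem:locate}(i), this gives
\begin{equation}\label{cheap}
H(Z^*\mid Z,X)\le36\beta\qquad\text{and}\qquad H(Z^*\mid Z,F)\le36\beta.
\end{equation}
As $Z^*$ determines $Z$, expanding $H(Z^*,F\mid Z)$ in two ways yields
\[
H(Z^*\mid Z)+H(F\mid Z^*)=H(F\mid Z)+H(Z^*\mid Z,F)\le(2^j+72)\beta.
\]
Hence one of the two terms on the left is at most $(2^{j-1}+36)\beta$. If it is the first, then $(\ell,Z,Q^*)$ is a $(j-1)$-window. If it is the second, then $(\ell^*+g,Z^*,F)$ is a $(j-1)$-window, because $H(Z^*\mid X)\le H(Z\mid X)+36\beta$ by \eqref{cheap}.

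After $t$ repetitions we reach a $0$-window $(\ell,Z,F)$. It satisfies $\ell+G\le\ell_0+W$ and
\begin{equation}\label{step2}
X\in F\subseteq B(\ell+G),\qquad H(F\mid Z)\le37\beta,\qquad H(Z\mid X)\le214L\beta.
\end{equation}

\medskip
\noindent\textbf{Step 3: reading off the signs.} Let $U'$ be a conditionally independent copy of $U$ given $C_\ell$. Write $B=B(\ell+G)$, and let $X'$, $F'$, $B'$ be the values of $X$, $F$, $B$ computed from $(C,U')$. The value of $Z$ is the same for $U$ and $U'$. Set
\[
D=\{i:F_i\cap F_i'=\emptyset\}.
\]
We estimate $\E|D|$ from both sides.

Let $\sigma=\sgn(U'-U)$ if $F\ne F'$, and $\sigma=0$ otherwise. For $i\in D$ we have $\tau_i=\sigma\sgn(X_i'-X_i)$, and the last sign can be read from $F_i$ and $F_i'$. So the triple $(F,F',\sigma)$ determines $D$ and $\tau_D$, whence
\[
H(\tau\mid X,Z,F,F',\sigma)\le d-\E|D|.
\]
On the other hand, $H(\tau\mid X)=d$ by (C1). Consequently,
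\[
\E|D|\le H(Z,F,F',\sigma\mid X)\le H(Z\mid X)+2H(F\mid Z)+H(\sigma\mid F,F').
\]
Since $1-p\le-\log p$ for $0<p\le1$, we have
\[
H(\sigma\mid F,F')\le\Pr(F\ne F')\le H(F\mid C_\ell)\le H(F\mid Z).
\]
Thus, by \eqref{step2},
\begin{equation}\label{Dup}
\E|D|\le214L\beta+111\beta\le325L\beta=0.325\,m.
\end{equation}

For the lower bound, fix $i$ and condition on $C_\ell$. If a sub-segment at level $\ell+G$ has $B_i=I$, where $I$ has positive height, then the $i$-th coordinate of $\gamma_C$ visits both halves of $I$ on this sub-segment. By monotonicity, for a given $I$ this happens for at most one sub-segment. A point of $\Omega$ lies in $\Delta$ dyadic intervals of positive height. Hence the probability that $B_i'$ has positive height and contains $X_i$ is at most $\Delta2^{-G}$. The same is true with the roles of $U$ and $U'$ exchanged.

Suppose that $B_i$ has positive height and meets $B_i'$. Then the larger of these two intervals has positive height and contains both $X_i$ and $X_i'$, so one of the two events above occurs. If $B_i$ does not meet $B_i'$, then $i\in D$. It follows that
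\[
\E|D|\ge m(\ell+G)-2r\Delta2^{-G}\ge m(\ell_0+W)-0.1.
\]
Combining this with \eqref{Dup} and $m\ge1$, we get $m(\ell_0+W)\le m/2$. This proves Lemma \ref{lem:halve} and completes the proof of Theorem \ref{thm:main}. \qed

\section{Final remarks}

\subsection{Optimality}\label{opt}

For completeness we verify \eqref{upper}. Let $k=\lceil n^{1/r}\rceil$, and perturb the grid $[k]^r$ slightly to make it generic. For each $\tau$, the lines with direction $\tau$ split the grid into $k^r-(k-1)^r\le rk^{r-1}$ sets, and these remain chains in $\le_\tau$ after the perturbation. An antichain meets each of them at most once. Keeping any $n$ of the points, we get $\varphi_r(n)\le rk^{r-1}$.

A random matching gives the same order of magnitude. By a theorem in \cite{AJKS}, for $P\in\mathcal R_r$ the number of $P$-free $r$-matchings of size $k$ is $e^{O_r(k)}k^{(r-1-1/(r-1))k}$, out of $e^{O_r(k)}k^{(r-1)k}$ matchings in total. So the expected number of $P$-free sub-matchings of size $k$ in a uniformly random $r$-matching of size $n$ is at most $\big(O_r(n\,k^{-r/(r-1)})\big)^k$. Hence, with probability tending to $1$, all of them have size $O_r(n^{1-1/r})$.

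The function $\varphi_r$ is non-decreasing and, by \eqref{product}, submultiplicative. Therefore the limit
\[
\eps_r=1-\lim_{n\to\infty}\frac{\log\varphi_r(n)}{\log n}
\]
exists, and our results can be summarized as
\[
\frac1r\le\eps_r\le\min\Big\{\frac12,\ \frac1{\sqrt r},\ \frac{K(\log r)^7}{r}\Big\}.
\]

\subsection{Open questions}

We have not tried to minimize the power of the logarithm. Removing it altogether seems to require a new idea, since each of the $\Theta(\log r)$ bisections in Step 2 is paid for separately.

\begin{prob}
Is $\eps_r=O(1/r)$? Is the construction of Szab\'o and Tardos asymptotically optimal, that is, does $r\eps_r$ tend to $2$?
\end{prob}

Our theorems do not improve on $\sqrt n$ for $r=3$ and $r=4$. In the first of these cases the known bounds are $3/8\le\eps_3\le1/2$.

\begin{prob}
Is there a constant $c>0$ such that every tripartite $3$-matching of size $n$ contains $n^{1/2+c}$ edges which miss one of the four tripartite patterns?
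\end{prob}

Finally, cliques and pattern-free sub-matchings are the two ends of a range of problems.

\begin{prob}
For $1<s<2^{r-1}-1$, estimate the largest size of a sub-matching with at most $s$ patterns which is guaranteed in every $r$-partite $r$-matching of size $n$.
\end{prob}

\end{document}
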